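\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ch}{\mathrm{ch}}

\title{A Short Proof that Locally Planar Graphs are\\ Acyclically 9-List-Colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex colouring is \emph{acyclic} if every cycle receives at least three colours. In 2024, Postle, Smith-Roberge, and Vicenzo proved that a graph embedded in a surface of Euler genus $g$ with edge-width at least $516(g-2)$ is acyclically 9-list-colourable. We give a short proof of their theorem, with a smaller constant. It has three reducible configurations and one discharging rule, and it quotes no colouring theorem, even for planar graphs. A brief additional argument lowers the required edge-width to $O(\log g)$, as they conjectured.
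\end{abstract}

\section{Introduction}

A \emph{$k$-list assignment} for a graph $G$ gives each vertex $v$ a set $L(v)$ of at least $k$ colours. An \emph{$L$-colouring} is a proper colouring $\phi$ with $\phi(v)\in L(v)$ for every $v$. It is \emph{acyclic} if no cycle is \emph{bicoloured}, that is, coloured with only two colours. A graph is \emph{acyclically $k$-list-colourable} if every $k$-list assignment $L$ admits an acyclic $L$-colouring. Our graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges.

We follow \cite{MT} for graphs on surfaces, and \emph{genus} always means Euler genus. The \emph{edge-width} of an embedded graph is the least length of a non-contractible cycle, or infinity if there is no such cycle. An embedded graph of edge-width at least $\rho$ is called \emph{$\rho$-locally planar}. Large edge-width often brings the number of colours needed close to its planar value. For example, Thomassen proved that planar graphs are 5-list-colourable \cite{T94} and that locally planar graphs are 5-colourable \cite{T93}. DeVos, Kawarabayashi, and Mohar \cite{DKM} extended the latter result to lists, and Postle and Thomas \cite{PT} showed that edge-width logarithmic in the genus is enough.

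The study of acyclic colouring began with Gr\"unbaum \cite{Gru}. For planar graphs, five colours suffice by a theorem of Borodin \cite{Bor}, and lists of size seven suffice by a theorem of Borodin, Fon-Der-Flaass, Kostochka, Raspaud, and Sopena \cite{BFKRS}. For locally planar graphs, Mohar \cite{Moh} obtained eight colours, and Kawarabayashi and Mohar \cite{KM} obtained seven. The first result for lists is the following (see also \cite{Vic}).

\begin{thm}[Postle, Smith-Roberge, and Vicenzo \cite{PSV}]\label{thm:psv}
For each surface $\Sigma$ there is a number $\rho_0$, depending only on the genus $g$ of $\Sigma$, such that all $\rho_0$-locally planar graphs in $\Sigma$ are acyclically 9-list-colourable. One may take $\rho_0=516(g-2)$.
\end{thm}

We give a much shorter proof, which yields a slightly stronger statement.

\begin{thm}\label{thm:main}
Let $G$ be a graph embedded in a surface of genus $g$. If $g\le 2$, or if $G$ has edge-width greater than $168(g-2)$, then $G$ is acyclically 9-list-colourable.
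\end{thm}

Postle, Smith-Roberge, and Vicenzo conjectured that logarithmic edge-width suffices whenever some bound on the edge-width does \cite[Conjecture 1.4]{PSV}, and noted that this order would be optimal. Our method confirms the conjecture for lists of size nine.

\begin{thm}\label{thm:log}
Let $G$ be a graph embedded in a surface of genus $g\ge 3$. If $G$ has edge-width greater than $336\lceil\log_2 g\rceil$, then $G$ is acyclically 9-list-colourable.
\end{thm}

Besides \cite{PSV}, the closest earlier work concerns the \emph{two-colouring number}, a vertex-ordering parameter that bounds the acyclic list chromatic number. For planar graphs it was shown to be at most nine by Kierstead, Mohar, \v{S}pacapan, Yang, and Zhu \cite{KMSYZ}, and at most eight by Dvo\v{r}\'ak, Kabela, and Kaiser \cite{DKK}. We borrow ideas from both \cite{DKK} and \cite{PSV}, as detailed in Section \ref{sec:overview}, but we assume no result from either paper.

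\vskip 3mm
\noindent\textbf{Outline of Paper.}
Section \ref{sec:overview} describes the method and derives Theorem \ref{thm:main} from a technical statement, Theorem \ref{thm:technical}. That statement is proved in Section \ref{sec:proof}: Subsection \ref{subsec:topology} builds an auxiliary embedded multigraph, Subsection \ref{subsec:reducibility} gives the reductions, and Subsection \ref{subsec:discharging} gives the discharging. Section \ref{sec:log} proves Theorem \ref{thm:log} and is not needed for Theorem \ref{thm:main}.

\section{Proof Overview}\label{sec:overview}

To put a deleted vertex $v$ back into an acyclic colouring, one would like its neighbours to have distinct colours. The usual way to arrange this is to add edges between them, which may lower the edge-width. In \cite{PSV} this is handled by giving the new edges length two and proving that the resulting weighted edge-width does not drop. The new edges may not cross, so even four neighbours cannot always be forced to differ. This leads to a long case analysis and to three discharging rules.

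We instead leave $v$ in the graph, uncoloured, with at most four of its edges, and require its remaining neighbours to have distinct colours. This has two benefits.
\begin{itemize}
\item Every graph in the induction is a subgraph of the original, so there is no edge-width to maintain. The hypothesis on edge-width is used once, at the end.
\item Any four neighbours can be forced to differ. A vertex of degree five then has just one neighbour that may repeat a colour, and a vertex of degree six has just two.
\end{itemize}

We call a set of vertices \emph{rainbow} if no two of its members have the same colour.

\begin{definition}
A \emph{marked graph} is a pair $(G,P)$, where $G$ is a graph and $P$ is an independent set of vertices of degree at most four. The vertices of $P$ are \emph{passive}, and the others are \emph{active}. Given a list assignment $L$, a \emph{good $L$-colouring} of $(G,P)$ is an acyclic $L$-colouring of $G-P$ in which $N_G(p)$ is rainbow for every $p\in P$.
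\end{definition}

\begin{definition}
A marked graph $(G,P)$ is \emph{$L$-critical} if it has no good $L$-colouring, but every marked graph $(G',P')$ with $G'\subseteq G$ and with fewer active vertices has one.
\end{definition}

Our technical theorem makes no mention of edge-width.

\begin{thm}\label{thm:technical}
Let $L$ be a 9-list assignment for a graph $G$, and let $(G,P)$ be an $L$-critical marked graph. If $G$ embeds in a surface of genus $g$, then $(G,P)$ has at most $84(g-2)$ active vertices.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:technical}]
Let $G_0$ be embedded in a surface of genus $g$, and suppose it has no acyclic $L$-colouring for some 9-list assignment $L$. Then $(G_0,\emptyset)$ has no good $L$-colouring. Among the marked graphs $(G,P)$ with $G\subseteq G_0$ and no good $L$-colouring, choose one whose number $n$ of active vertices is least. It is $L$-critical, so $1\le n\le 84(g-2)$, and hence $g\ge3$.

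Theorem \ref{thm:technical} applied to the sphere shows that $G$ is not planar. An embedded graph whose cycles are all contractible is planar, so $G$ contains a non-contractible cycle. As $P$ is independent, at least half of the vertices of this cycle are active. Thus $G_0$ has edge-width at most $2n\le168(g-2)$.
\end{proof}

The same argument can start from any marked graph in place of $(G_0,\emptyset)$. Subdividing each edge of length two by a passive vertex therefore recovers the weighted version \cite[Theorem 2.3]{PSV} as well.

Induction relative to a set of vertices of degree at most four is the device of Dvo\v{r}\'ak, Kabela, and Kaiser \cite{DKK}. Our initial charge is theirs up to scaling, and Lemma \ref{lem:four} and Observation \ref{obs:outer} have counterparts in their paper. Lemma \ref{lem:extend} and the recolouring step in Lemma \ref{lem:six} adapt Lemmas 3.7, 3.8, and 3.15 of \cite{PSV}. What we add is the combination: the extension argument lets us make vertices of degree five and six passive after discarding one or two of their edges, and the resulting reductions need only one discharging rule.

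\section{Proof of Theorem \ref{thm:technical}}\label{sec:proof}

We count in an auxiliary multigraph, which imposes no condition on colourings. Recall that an embedding is \emph{cellular} if every face is an open disk. The \emph{length} of a face is then the length of its boundary walk, and a \emph{$k$-face} is a face of length $k$.

\begin{definition}
Let $(G,P)$ be a marked graph embedded in a surface $\Sigma$. A \emph{frame} for $(G,P)$ is a multigraph $M$ on the active vertices, cellularly embedded in $\Sigma$ with all faces of length three or four, such that
\begin{enumerate}[(a)]
\item any two vertices adjacent in $G-P$ are adjacent in $M$, and
\item any two vertices with a common passive neighbour lie on a common face of $M$.
\end{enumerate}
For a vertex $v$ of $M$, let $d(v)$ be its degree in $M$, with loops counted twice. Let $q(v)$ be the number of the $d(v)$ corners at $v$ that lie in 4-faces. The \emph{charge} of $v$ is
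\[
\ch(v):=d(v)+\tfrac12 q(v)-6.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
There are at least ten active vertices, since otherwise they could all be given distinct colours from their lists. By Lemma \ref{lem:frame}, $(G,P)$ has a frame $M$. Lemmas \ref{lem:four}, \ref{lem:five}, and \ref{lem:six} show that $M$ contains none of the three configurations in Lemma \ref{lem:discharging}. By that lemma, $M$ has at most $84(g-2)$ vertices.
\end{proof}

\subsection{A Topological Lemma}\label{subsec:topology}

\begin{lemma}\label{lem:frame}
Every embedded marked graph with at least three active vertices has a frame.
\end{lemma}

\begin{proof}
Delete the isolated passive vertices. Enclose each remaining passive vertex $p$ and its edges in a thin closed disk that meets the rest of the graph only in the neighbours of $p$, which lie on its boundary. As $P$ is independent, we may choose these disks to meet one another only in active vertices. Erase $p$ and its edges, and take the boundary arcs between consecutive neighbours of $p$ as new edges. Now $N_G(p)$ lies on a face of length at most four, so (a) and (b) hold.

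Next, add edges inside the faces that are not disks until the embedding is cellular. Then add diagonals to faces of length at least five until none is left. Neither step affects (a) or (b).

Finally, suppose some face $f$ has length at most two. There are at least three vertices, so $f$ is not the only face, and it shares an edge $e$ with another face $f'$. The edge $e$ is a loop or is parallel to the other edge of $f$. Deleting $e$ merges $f$ and $f'$ into a disk that is no longer than $f'$ and is incident with all the vertices of both. Thus (a) and (b) still hold. Repeating this step gives a frame.
\end{proof}

\subsection{Reducible Configurations}\label{subsec:reducibility}

In this subsection, $L$ is a 9-list assignment, $(G,P)$ is $L$-critical, and $M$ is a frame for $(G,P)$. For an active vertex $v$, let $N(v)$ be its neighbourhood \emph{in $G-P$}, and let $F(v)$ be the set of vertices other than $v$ that share a face of $M$ with $v$. Each vertex of $F(v)$ is adjacent to $v$ in $M$ or opposite to $v$ in a 4-face. Together with (a), this gives
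\begin{equation}\label{eq:basic}
N(v)\subseteq F(v),\qquad |N(v)|\le d(v),\qquad |F(v)|\le d(v)+q(v).
\end{equation}
When $v$ is fixed and $u\in N(v)$, we write $X(u):=N(u)\setminus(F(v)\cup\{v\})$.

All our reductions use the same operation. Let $K\subseteq N(v)$ with $|K|\le4$. Delete every edge of $G$ at $v$ except those to $K$, and declare $v$ passive. The result is a marked graph with fewer active vertices, so it has a good $L$-colouring. We call any such colouring a \emph{$(v,K)$-colouring}. Explicitly, it is an acyclic $L$-colouring of $G-P-v$ in which $K$ and all the sets $N_G(p)\setminus\{v\}$ with $p\in P$ are rainbow.

\begin{lemma}\label{lem:extend}
Let $\phi$ be a $(v,K)$-colouring, and let $S\subseteq N(v)$ be such that $N(v)\setminus S$ is rainbow. Then at least nine colours appear on $F(v)\cup\bigcup_{u\in S}X(u)$.
\end{lemma}

\begin{proof}
Suppose not, and give $v$ a colour from $L(v)$ that does not appear on this set. Since the colour is absent from $F(v)$, the colouring is proper, and by (b) every passive vertex has a rainbow neighbourhood. As $(G,P)$ has no good $L$-colouring, $G-P$ contains a bicoloured cycle, which must pass through $v$. The two neighbours of $v$ on the cycle have the same colour, so one of them, say $u$, is in $S$. The other neighbour of $u$ on the cycle has the colour of $v$. But it lies in $F(v)\cup X(u)$, a contradiction.
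\end{proof}

\begin{lemma}\label{lem:four}
If $d(v)+q(v)\le8$, then $|N(v)|\ge5$. In particular, $M$ has no vertex of degree at most four.
\end{lemma}

\begin{proof}
If $|N(v)|\le4$, then Lemma \ref{lem:extend} with $K=N(v)$ and $S=\emptyset$ gives $|F(v)|\ge9$, contrary to \eqref{eq:basic}. The second claim follows because $q(v)\le d(v)$ and $|N(v)|\le d(v)$.
\end{proof}

\begin{obs}\label{obs:outer}
If $u\in N(v)$, then $|X(u)|\le d(u)-3$.
\end{obs}

\begin{proof}
Take an edge of $M$ from $u$ to $v$. This edge and the two next to it in the cyclic order at $u$ lie on faces containing $v$, so their ends are in $F(v)\cup\{v\}$. By (a), each vertex of $X(u)$ is reached by one of the other $d(u)-3$ edge-ends at $u$.
\end{proof}

\begin{lemma}\label{lem:five}
If $|N(v)|=5$ and $u\in N(v)$, then $d(v)+q(v)+d(u)\ge13$. In particular, $M$ has no edge $uv$ with $d(v)=5$ and $d(u)+q(v)\le7$.
\end{lemma}

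\begin{proof}
Let $\phi$ be a $(v,N(v)\setminus\{u\})$-colouring. If $N(v)$ is rainbow, then Lemma \ref{lem:extend} with $S=\emptyset$ gives $d(v)+q(v)\ge9$, and we are done since $d(u)\ge5$. Otherwise a colour is repeated on $F(v)$, and Lemma \ref{lem:extend} with $S=\{u\}$ gives
\[
9\le|\phi(F(v))|+|X(u)|\le\big(d(v)+q(v)-1\big)+\big(d(u)-3\big),
\]
as required.

Now suppose $uv$ is an edge of $M$ with $d(v)=5$ and $d(u)+q(v)\le7$. By Lemma \ref{lem:four}, we have $d(u)\ge5$, hence $q(v)\le2$, and hence $|N(v)|=5$. So every edge of $M$ at $v$ leads to $N(v)$. Thus $u\in N(v)$, contradicting the first claim.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,vx/.style={circle,fill=black,inner sep=1.5pt}]
\node[vx] (v) at (0,0) {};
\node at (0,-0.35) {$v$};
\foreach \i/\a in {1/0,2/60,3/120,4/180,5/240,6/300}{\node[vx] (v\i) at (\a:1) {};}
\foreach \i/\a in {2/60,3/120,5/240,6/300}{\draw[very thick] (v)--(v\i); \node at (\a:1.28) {$v_{\i}$};}
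\draw[dashed] (v1)--(v)--(v4);
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v1);
\node at (1.1,0.33) {$v_1$};
\node at (-1.1,0.33) {$v_4$};
\foreach \y in {-0.45,0,0.45}{\draw (v1)--(2,\y); \node[vx] at (2,\y) {}; \draw (v4)--(-2,\y); \node[vx] at (-2,\y) {};}
\node at (2.65,0) {$X(v_1)$};
\node at (-2.65,0) {$X(v_4)$};
\end{tikzpicture}
\caption{The frame near $v$ in Lemma \ref{lem:six}. When $v$ is made passive, it keeps the bold edges and loses the dashed ones.}
\label{fig:six}
\end{figure}

\begin{lemma}\label{lem:six}
If $d(v)=6$ and $q(v)=0$, then some neighbour of $v$ in $M$ has positive charge.
\end{lemma}

\begin{proof}
Suppose not. Then every $u\in N(v)$ has $d(u)\le6$, and so $|X(u)|\le3$. Lemmas \ref{lem:four} and \ref{lem:five} show that $|N(v)|=6$. Thus $F(v)=N(v)=\{v_1,\dots,v_6\}$, where we list the vertices in their cyclic order around $v$ in $M$ (see Figure \ref{fig:six}). Let $K:=\{v_2,v_3,v_5,v_6\}$, and choose a $(v,K)$-colouring $\phi$ that uses as many colours as possible on $N(v)$.

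If it uses six, take $S=\emptyset$. If it uses five, then $N(v)\setminus S$ is rainbow for $S=\{v_1\}$ or for $S=\{v_4\}$. In either case the set in Lemma \ref{lem:extend} carries at most $5+3=8$ colours, a contradiction. Hence $\phi(N(v))=\phi(K)$ consists of four colours.

Lemma \ref{lem:extend} with $S=\{v_1,v_4\}$ now shows that $X(v_1)\cup X(v_4)$ carries at least five colours outside $\phi(K)$. By symmetry, we may assume that $X(v_1)$ consists of three vertices with distinct colours outside $\phi(K)$. Then $d(v_1)=6$, and $\ch(v_1)\le0$ forces $q(v_1)=0$. By \eqref{eq:basic},
\[
F(v_1)=\{v,v_2,v_6\}\cup X(v_1).
\]
Recolour $v_1$ with a colour of $L(v_1)$ other than the seven on $K\cup X(v_1)$. The new colour is absent from $F(v_1)\setminus\{v\}$, so the colouring remains proper and the sets $N_G(p)\setminus\{v\}$ remain rainbow. Since $F(v_1)\setminus\{v\}$ is itself rainbow, no bicoloured cycle of $G-P-v$ passes through $v_1$. We have found a $(v,K)$-colouring with five colours on $N(v)$, contrary to the choice of $\phi$.
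\end{proof}

\subsection{Discharging}\label{subsec:discharging}

\begin{lemma}\label{lem:discharging}
Let $M$ be a multigraph cellularly embedded in a surface of genus $g$, with all faces of length three or four. If $M$ has more than $84(g-2)$ vertices, then it contains one of the following:
\begin{enumerate}[(i)]
\item a vertex of degree at most four;
\item an edge $uv$ with $d(v)=5$ and $d(u)+q(v)\le7$;
\item a vertex $v$ with $d(v)=6$ and $q(v)=0$ that has no neighbour of positive charge.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $M$ contains none of these. Let it have $n$ vertices, $m$ edges, and $f$ faces, of which $f_4$ are 4-faces. Since $2m=3f+f_4$, Euler's formula gives
\[
\sum_{v}\ch(v)=2m+2f_4-6n=6(m-f-n)=6(g-2).
\]

\paragraph{Discharging Rule.} Each vertex $u$ of positive charge divides its charge into $d(u)+1$ equal \emph{shares}. It keeps one share and sends one out through each of its $d(u)$ edge-ends.

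\medskip
If $d(u)\ge7$, then a share of $u$ is at least $\frac{d(u)-6}{d(u)+1}$. This is at least $\frac18$, and at least $\frac29$ when $d(u)\ge8$. If $d(u)\le6$, then a share is at least $\frac12\cdot\frac17$, because charges are multiples of $\frac12$. So every share is at least $\frac1{14}$.

We claim that every vertex $v$ finishes with at least $\frac1{14}$. If $\ch(v)>0$, then $v$ keeps a share. Otherwise, as (i) does not occur, the pair $(d(v),q(v))$ takes one of four values.
\begin{itemize}
\item $(5,0)$. As (ii) does not occur, all five edges at $v$ lead to vertices of degree at least eight. So $v$ finishes with at least $-1+5\cdot\frac29=\frac19$.
\item $(5,1)$. All five edges lead to vertices of degree at least seven. So $v$ finishes with at least $-\frac12+5\cdot\frac18=\frac18$.
\item $(5,2)$. Here $\ch(v)=0$, and all five edges lead to vertices of degree at least six. One of these vertices lies on a 4-face and so has positive charge. It sends $v$ a share.
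\item $(6,0)$. Here $\ch(v)=0$, and $v$ receives a share because (iii) does not occur.
\end{itemize}
This proves the claim. The total charge is unchanged, so $\frac n{14}\le6(g-2)$, that is, $n\le84(g-2)$.
\end{proof}

This completes the proofs of Theorems \ref{thm:technical} and \ref{thm:main}, and hence of Theorem \ref{thm:psv}.

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

It remains to find a shorter non-contractible cycle in a critical marked graph. We use the standard argument that a graph with many independent cycles has a short one; compare \cite{BS,Hut}. We write $v(J)$, $e(J)$, and $a(J)$ for the numbers of vertices, edges, and active vertices of $J$.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $G_0$ be embedded in a surface $\Sigma$ of genus $g\ge3$, and suppose it has no acyclic $L$-colouring for some 9-list assignment $L$. Choose a marked graph $(G,P)$ with $G\subseteq G_0$ and no good $L$-colouring, minimizing first $a(G)$ and then $v(G)$. Then $(G,P)$ is $L$-critical and $G$ is connected.

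Take a regular neighbourhood $U$ of $G$ in $\Sigma$, and cap its boundary circles with disks. This embeds $G$ cellularly in a surface $\Sigma'$ of genus $h\le g$, and Theorem \ref{thm:technical} gives $a(G)\le84(h-2)$. Repeatedly delete an edge lying between two distinct faces, until we reach a connected spanning subgraph $J$ with one face. No cycle of $J$ separates $\Sigma'$. Hence none separates $U$, and so none separates $\Sigma$. In particular, every cycle of $J$ is non-contractible in $\Sigma$.

By Euler's formula, $e(J)-v(J)=h-1>a(J)/84$. Let $J'$ be a minimal subgraph of $J$ satisfying
\begin{equation}\label{eq:dense}
e(J')-v(J')>a(J')/84.
\end{equation}
Then $J'$ is non-empty, it has minimum degree at least two, and none of its components is a cycle. So $J'$ is a subdivision of a multigraph $B$ of minimum degree at least three. Each edge of $B$ is subdivided by at most $83$ active vertices, since otherwise deleting all of its subdivision vertices would preserve \eqref{eq:dense}. As $P$ is independent, it is subdivided by at most $84$ passive vertices. Thus each edge of $B$ corresponds to at most $168$ edges of $J'$.

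Since $B$ has minimum degree at least three and $J$ is connected,
\[
v(B)\le2\big(e(B)-v(B)\big)=2\big(e(J')-v(J')\big)\le2\big(e(J)-v(J)\big)<2g.
\]
Let $r:=\lceil\log_2g\rceil$. If $B$ had no cycle of length at most $2r$ (counting loops and pairs of parallel edges as cycles), then a ball of radius $r$ in $B$ would contain at least $3\cdot2^r-2\ge2g$ vertices. So $B$ has such a cycle, and it yields a non-contractible cycle of $G_0$ of length at most $336r$.
\end{proof}

\end{document}
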